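\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\pf{\noindent{\it Proof. }}
\def\qed{\hfill$\blacksquare$\medskip}
\def\e{{\varepsilon}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\w{{\omega}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\DeclareMathOperator{\tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A Short Proof of the Classification of\\ Hopf Algebras of Dimension $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime. We give a short proof of Ng's theorem that a
non-semisimple Hopf algebra of dimension $p^2$ over an algebraically
closed field of characteristic 0 is a Taft algebra. For odd $p$, the
square of the antipode $S$ fixes nothing outside the span of the
group-like elements, and this alone makes the Hopf algebra pointed. We
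also give a short proof of the accompanying theorem for non-semisimple
Hopf algebras of dimension $pq$, with $p\le q$ odd primes: $S^4$ has
order $p$, and $\tr(S^{2p})$ is an odd multiple of $p^2$.
\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic 0, and let $H$
be a Hopf algebra over $k$ of dimension $p^2$, with $p$ prime and antipode
$S$. Masuoka \cite{Mas96} showed that $H$ is a group algebra when it is
semisimple. Ng \cite{Ng02} showed that otherwise $H$ is one of the algebras
of Taft \cite{Taft71}. His argument has two parts. First, for a
non-semisimple Hopf algebra of dimension $pq$, with $p\le q$ odd primes, he
proves that $S^{4p}=id$ and that $\tr(S^{2p})$ is an odd multiple of $p^2$.
This takes a normal form for the coproduct of an integral, two systems of
equations for dimensions of eigenspaces, and a separate biproduct argument
when neither the Hopf algebra nor its dual is unimodular. Second, for $p=q$
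he deduces that $S^{2p}=id$ and appeals to a theorem of Andruskiewitsch and
Schneider \cite[Theorem A]{AS98}, which identifies $H$ under that
hypothesis.

In this paper we prove the classification (Theorem \ref{main_pp}) without
either part. For odd $p$, the idea is as follows. Up to duality, the group
$G$ of group-like elements has order $p$. For each primitive idempotent $e$
of $k[G]$, the operator $S^2$ has trace zero on the $p$-dimensional space
$He$, which forces its eigenvalues there to be simple. Thus $k[G]$ is the
whole fixed space of $S^2$. The ideal $k[G]^\perp$ of $H^*$ then has no
non-zero fixed vector, so it is nilpotent by the pigeonhole principle, and
$H$ is pointed.

The closest earlier argument is that of Hilgemann and Ng
\cite[Lemma 2.3]{HN09}, from which we take the use of the fixed vector $e$
in a $p$-dimensional ideal $He$. They use it to obtain $S^{2p}=id$ in one
case of dimension $2p^2$. In dimension $p^2$, that conclusion would still
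leave \cite[Theorem A]{AS98} to be proved. We use instead the multiplicity
of the eigenvalue 1, and the few lines of Lemma \ref{pointed} reduce the
problem to the elementary pointed case. The pigeonhole step is a standard
one in ring theory \cite{BI73,CR83}.

We also prove Ng's theorem in dimension $pq$ (Theorem \ref{main_pq}). Here a
single conjugacy of operators on $H\otimes H$ replaces the normal form, the
second system of equations and the biproduct, and no cases arise in
computing the trace. Zhen, Liu and Yu \cite{ZLY26} have recently shown that
Hopf algebras of dimension $pq$ are semisimple whenever $p<q$. Their proof
takes as input the restriction on group-like elements in Proposition
\ref{order}, which goes back to \cite{Ng02}, and we make no use of their
theorem.

Section \ref{s1} states the classical results that we assume. Section
\ref{s2} treats the eigenvalues of $S^2$ on $He$, and section \ref{s3}
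contains two lemmas on pointed Hopf algebras. The main theorems are proved
in section \ref{s4}.

\section{Notation and Preliminaries}\label{s1}
All Hopf algebras are finite-dimensional over $k$. For such an algebra $H$,
we write $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, $\e$ and $S$ for the
comultiplication, counit and antipode, and $G(H)$ for the group of
group-like elements. These elements are linearly independent and fixed by
$S^2$. The group $G(H^*)$ consists of the algebra maps $H\to k$. We call $H$
{\em pointed} if its simple subcoalgebras are one-dimensional, or
equivalently if the simple $H^*$-modules are one-dimensional. Our general
reference is \cite{Mont93}.

For a prime $p$ and a primitive $p$th root of unity $\w\in k$, the Taft
algebra $T(\w)$ is the Hopf algebra of dimension $p^2$ with generators
$a,x$ and
$$
a^p=1,\quad x^p=0,\quad ax=\w xa,\quad
\Delta(a)=a\otimes a,\quad \Delta(x)=x\otimes a+1\otimes x\,.
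$$

\begin{thm}{\rm \cite{NZ89}}\label{NZ}
A Hopf algebra is free, on either side, over each of its Hopf subalgebras.
\end{thm}

In particular, the dimension of a Hopf subalgebra divides $\dim H$. If
$G=G(H)$ is cyclic and $e$ runs over the primitive idempotents of $k[G]$,
then
\begin{equation}\label{He}
H=\bigoplus_e He,\qquad \dim He=\frac{\dim H}{|G|}\,.
\end{equation}

\begin{thm}{\rm \cite{LR88}}\label{LR}
$H$ is semisimple if and only if $H^*$ is semisimple.
\end{thm}

Fix a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$
with $\lambda(\Lambda)=1$. By Maschke's theorem \cite[2.2.1]{Mont93},
$\e(\Lambda)=0$ when $H$ is not semisimple. Define $\a\in G(H^*)$ by
$\Lambda h=\a(h)\Lambda$.

\begin{thm}{\rm \cite{Rad76}, \cite[Theorem 2]{Rad94}}\label{Rad}
\begin{enumerate}
\item[\rm (i)] There is $g\in G(H)$ such that
$S^4(h)=g\left(\sum\a^{-1}(h_{(1)})\,h_{(2)}\,\a(h_{(3)})\right)g^{-1}$
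for all $h\in H$.
\item[\rm (ii)] Every linear map $f:H\to H$ satisfies
$\tr(f)=\sum\lambda\left(S(\Lambda_{(2)})f(\Lambda_{(1)})\right)$.
\end{enumerate}
\end{thm}

The conjugations by $g$ and by $\a$ in (i) commute, and therefore
\begin{equation}\label{S4n}
S^{4n}=id_H\quad\mbox{whenever $|G(H)|$ and $|G(H^*)|$ both divide $n$.}
\end{equation}

\begin{thm}{\rm \cite{TW74}, \cite[5.4.1]{Mont93}}\label{TW}
If $H$ is pointed and $H\ne k[G(H)]$, then there are $a,b\in G(H)$ and
$x\notin k[G(H)]$ with $\Delta(x)=x\otimes a+b\otimes x$.
\end{thm}

As in \cite{Ng02}, the semisimple case is quoted from Masuoka. It plays no
part in our treatment of non-semisimple Hopf algebras.

\begin{thm}{\rm \cite[Theorem 2]{Mas96}}\label{Mas}
For a prime $p$, the semisimple Hopf algebras of dimension $p^2$ are
$k[\Z_{p^2}]$ and $k[\Z_p\times\Z_p]$.
\end{thm}

\section{Eigenvalues of $S^2$ on left ideals}\label{s2}
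The two lemmas of this section are essentially known; compare
\cite[Lemma 2.6]{AS98}, \cite[Lemma 4.3]{Ng02}, \cite[Lemma 2.11]{EG04} and
\cite[Lemmas 1.2 and 2.3]{HN09}. We prove them in full.

\begin{lem}\label{trace0}
Let $H$ be non-semisimple, and let $e\in H$ be an idempotent fixed by
$S^2$. Then $\tr(S^2|_{He})=0$. In particular, $\tr(S^2)=0$.
\end{lem}
\pf The map $h\mapsto S^2(h)e$ sends $H$ into $He$ and agrees with $S^2$ on
$He$. By Theorem \ref{Rad}(ii), its trace is
$$
\sum\lambda\left(S(\Lambda_{(2)})S^2(\Lambda_{(1)})e\right)
=\sum\lambda\left(S\big(S(\Lambda_{(1)})\Lambda_{(2)}\big)e\right)
=\e(\Lambda)\lambda(e)=0\,.
$$
The last assertion is the case $e=1$. \qed

\begin{lem}\label{spectrum}
Let $H$ and $e$ be as in Lemma \ref{trace0}. Suppose that $\dim He$ is odd
and that $S^{4\ell}=id_H$ for an odd prime $\ell$. Then
\begin{enumerate}
\item[\rm (i)] $\tr(S^{2\ell}|_{He})=\ell d$ for an odd integer $d$;
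\item[\rm (ii)] $\dim He\ge\ell$, and if equality holds, then the fixed
space of $S^2$ in $He$ is $ke$.
\end{enumerate}
\end{lem}
\pf Let $\w$ be a primitive $\ell$th root of unity. For $0\le i<\ell$, let
$m_i^\pm$ be the multiplicity of $\pm\w^i$ as an eigenvalue of the
diagonalizable operator $S^2|_{He}$. Lemma \ref{trace0} says that
$\sum_i(m_i^+-m_i^-)\w^i=0$. The minimal polynomial of $\w$ over $\Q$ is
$1+X+\cdots+X^{\ell-1}$, so the differences $m_i^+-m_i^-$ all equal one
integer $d$. Hence $\tr(S^{2\ell}|_{He})=\ell d$. This number has the parity
of $\dim He=\sum_i(m_i^++m_i^-)$, so $d$ is odd.

It follows that each of the $\ell$ terms $m_i^++m_i^-$ is at least 1. Thus
$\dim He\ge\ell$, and equality forces $m_0^+\le1$. Since $e$ is a non-zero
fixed vector, it then spans the fixed space. \qed

\section{Pointed Hopf algebras}\label{s3}
The following criterion applies in any dimension. Its proof is the cyclic
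case of the nilpotency theorem of Bergman and Isaacs \cite{BI73}; see also
\cite{CR83}.

\begin{lem}\label{pointed}
If the fixed space of $S^2$ in $H$ is $k[G(H)]$, then $H$ is pointed.
\end{lem}
\pf Let $G=G(H)$, let $n$ be the order of $S^2$, which is finite by
(\ref{S4n}), and let $I$ be the kernel of the restriction map
$H^*\to k[G]^*$. The algebra automorphism $f\mapsto f\circ S^2$ of $H^*$
preserves the ideal $I$, so $I$ is spanned by eigenvectors. A fixed element
of $I$ vanishes on $k[G]$ and on the image of $S^2-id_H$. These two spaces
span $H$ by hypothesis, so the only fixed element of $I$ is 0.

Take eigenvectors $f_1,\dots,f_n\in I$, with eigenvalues
$\zeta_1,\dots,\zeta_n$. The $n+1$ products $\zeta_1\cdots\zeta_i$, for
$0\le i\le n$, are $n$th roots of unity, so two of them coincide. Hence some
product $f_{i+1}\cdots f_j$ with $i<j$ is fixed, and is therefore 0. This
proves $I^n=0$. So every simple $H^*$-module is a module over
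$H^*/I\cong k^{|G|}$, and has dimension 1. \qed

The pointed case of the classification is well known (cf.
\cite[Proposition 1.8]{AN01}). We include the usual argument.

\begin{lem}\label{taft}
Let $p$ be any prime. A pointed non-semisimple Hopf algebra $H$ of
dimension $p^2$ is a Taft algebra.
\end{lem}
\pf Let $G=G(H)$. Since $H\ne k[G]$, the order of $G$ divides $p$. By
Theorem \ref{TW}, after multiplying by a group-like element, we have
$a\in G$ and $x\notin k[G]$ with
$$
\Delta(x)=x\otimes a+1\otimes x\,.
$$
Conjugation by $a$ acts diagonalizably on the space of solutions $x$ of
this equation, so we may also assume that $axa^{-1}=\w x$ with $\w^p=1$.
Since $S(x)=-xa^{-1}$, the elements $a$ and $x$ generate a Hopf subalgebra
$K$, and $S^2(x)=\w x$.

If $\w=1$, then $S^2|_K=id_K$ has non-zero trace, so $K^*$ is semisimple by
Lemma \ref{trace0}. Then $K$ is the sum of its simple subcoalgebras and
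lies in $k[G]$, contrary to the choice of $x$. Thus $\w$ and $a$ both have
order $p$. Now $\dim K$ exceeds $p$ and divides $p^2$, so $K=H$.

As $(x\otimes a)(1\otimes x)=\w(1\otimes x)(x\otimes a)$, the quantum
binomial formula gives $\Delta(x^p)=x^p\otimes1+1\otimes x^p$. In
characteristic 0 the powers of a non-zero primitive element are linearly
independent, so $x^p=0$. We obtain a surjective Hopf algebra map
$T(\w)\to H$, which is bijective by dimension. \qed

\section{Hopf algebras of dimension $pq$}\label{s4}
We first determine the group-like elements and the order of $S^4$. The
outline is that of \cite[Lemma 6.1 and Proposition 6.2]{Ng02}, with a direct
argument in place of the quotient Hopf algebra used there.

\begin{prop}\label{order}
Let $p\le q$ be odd primes and $H$ a non-semisimple Hopf algebra of
dimension $pq$. Then each of $G(H)$ and $G(H^*)$ has order $1$ or $p$, at
least one has order $p$, and $S^4$ has order $p$.
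\end{prop}
\pf By Theorem \ref{LR}, the hypothesis also holds for $H^*$. Neither $H$
nor $H^*$ is a group algebra, so each group has order $1$, $p$ or $q$.

Suppose that $q>p$ and that one of the groups, say $G(H)$, has order $q$.
Put $e=\frac1q\sum_{a\in G(H)}a$, so that $\dim He=p$ by (\ref{He}). If
$|G(H^*)|\ne p$, then $S^{4q}=id_H$ by (\ref{S4n}), and Lemma
\ref{spectrum}(ii) gives the contradiction $p\ge q$. So $|G(H^*)|=p$. For
$\b\in G(H^*)$ and $a\in G(H)$ we have $\b(a)^p=\b(a)^q=1$, whence
$\b(a)=1$ and $\b(e)=1$. Thus $\b(he)=\b(h)$ for all $h$, and the $p$
elements of $G(H^*)$ remain linearly independent on $He$. They therefore
form a basis of $(He)^*$. But $\Lambda=\Lambda e$ is a non-zero element of
$He$, and every $\b$ vanishes on it because
$\Lambda^2=\e(\Lambda)\Lambda=0$. This is again a contradiction.

Hence both orders divide $p$, and $S^{4p}=id_H$. An involution of an
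odd-dimensional space has non-zero trace, so $S^4\ne id_H$ by Lemma
\ref{trace0}. Thus $S^4$ has order $p$, and by (\ref{S4n}) the two groups
are not both trivial. \qed

The next proof adapts the familiar isomorphism between $H\otimes H$ and a
free $H$-module, by twisting the action with $S^{2p}$.

\begin{thm}\label{main_pq}
Let $p\le q$ be odd primes and $H$ a non-semisimple Hopf algebra of
dimension $pq$. Then $S^{4p}=id_H$, and $\tr(S^{2p})=p^2d$ with $d$ an odd
integer.
\end{thm}
\pf Proposition \ref{order} gives $S^{4p}=id_H$. Passing to $H^*$ does not
change the trace, so we may assume that $G(H)$ is generated by an element
$a$ of order $p$. For $0\le i<p$, put
$$
\phi_i(h)=S^{2p}(h)a^i,\qquad t_i=\tr(\phi_i)\,.
$$
Then $t_0=\tr(S^{2p})$ is an integer. The linear map
$\Phi(h\otimes y)=\sum hy_{(1)}\otimes y_{(2)}$ on $H\otimes H$ has inverse
$h\otimes y\mapsto\sum hS(y_{(1)})\otimes y_{(2)}$. Since $S^{2p}$ is a Hopf
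algebra automorphism and $a^i$ is group-like,
$$
\Phi\circ(\phi_0\otimes\phi_i)=(\phi_i\otimes\phi_i)\circ\Phi\,.
$$
Taking traces of these conjugate operators gives $t_0t_i=t_i^2$. So
$t_i=\delta_it_0$, where $\delta_i\in\{0,1\}$ and $\delta_0=1$.

Let $\w$ be a primitive $p$th root of unity. The primitive idempotent
$e=\frac1p\sum_i\w^ia^i$ of $k[G(H)]$ has $\dim He=q$. By Lemma
\ref{spectrum}(i), there is an odd integer $d$ with
$$
pd=\tr(S^{2p}|_{He})=\frac1p\sum_{i=0}^{p-1}\w^it_i
=\frac{t_0}{p}\sum_{i=0}^{p-1}\delta_i\w^i\,.
$$
Thus $\sum_i\delta_i\w^i$ is rational and non-zero. Being rational, it has
$\delta_1=\cdots=\delta_{p-1}$, so it equals $1-\delta_1$. Being non-zero,
it equals 1. Therefore $t_0=p^2d$. \qed

We finish with the classification. Its proof does not use Theorem
\ref{main_pq}, nor the middle paragraph of the proof of Proposition
\ref{order}.

\begin{thm}\label{main_pp}
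For every prime $p$, a Hopf algebra $H$ of dimension $p^2$ over $k$ is
isomorphic to
\begin{enumerate}
\item[\rm (a)] $k[\Z_{p^2}]$, or
\item[\rm (b)] $k[\Z_p\times\Z_p]$, or
\item[\rm (c)] a Taft algebra $T(\w)$, where $\w\in k$ has order $p$.
\end{enumerate}
\end{thm}
\pf By Theorem \ref{Mas}, we may assume that $H$ is not semisimple. If
$p=2$, the four-dimensional algebra $H^*$ has a one-dimensional module,
which leaves no room for a simple module of larger dimension. So $H$ is
pointed, and Lemma \ref{taft} applies.

Let $p$ be odd. Then $S^{4p}=id_H$ by Proposition \ref{order}. Suppose first
that $|G(H)|=p$. Each summand $He$ in (\ref{He}) is stable under $S^2$ and
has dimension $p$, so its fixed space is $ke$ by Lemma \ref{spectrum}(ii).
Hence the fixed space of $S^2$ in $H$ is $k[G(H)]$. By Lemmas \ref{pointed}
and \ref{taft}, $H$ is a Taft algebra.

The only other possibility in Proposition \ref{order} is $|G(H)|=1$ and
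$|G(H^*)|=p$. The case just proved would then give $H^*\cong T(\w)$ for some
$\w$. But $a\mapsto\w$, $x\mapsto0$ defines an algebra map $T(\w)\to k$
other than the counit, that is, a non-trivial group-like element of $H$. So
this possibility does not occur. \qed

\end{document}
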